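\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{\mathit{ms}}
\newcommand{\est}{\mathit{est}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\pick}{\mathrm{pick}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\title{Optimal-Time Matching Statistics in $\delta$-Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a text $T$ of length $n$ and substring complexity $\delta$, over an
alphabet of size $\sigma$. We index $T$ in
$O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words so that the matching
statistics of any pattern of length $m$, and hence all its maximal exact
matches, are computed in $O(m)$ worst-case time. Both bounds are optimal. The
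best previous time in $O(\delta\log\frac n\delta)$ words was
$O(m\log m(\log m+\log^\eps n))$, for any constant $\eps>0$.

A text position for a match of length $\ell$ costs $O(\min(\ell,\log^\eps n))$
further time. This gives a longest common substring and the relative
Lempel--Ziv parse of the pattern, with positions, in $O(m)$ time. With
$O(\delta\log n)$ words, which is still optimal when
$\delta\le n^{1-\Omega(1)}$, we obtain positions for all the matches in $O(m)$
time.

The method is geometric. We reduce the problem to skyline queries on a pair of
trees whose height can be charged to the pattern, and we answer those queries
in linear space and in time linear in the height.
\end{abstract}

\section{Introduction}

When a pattern $P[0..m)$ does not occur in a text $T[0..n)$, it is natural to
ask which of its parts do. The \emph{matching statistics} of $P$ give the full
answer: $\ms[i]$ is the length of the longest prefix of $P[i..m)$ that occurs in
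$T$. A \emph{maximal exact match} (MEM) is a nonempty fragment of $P$ that
occurs in $T$ and ceases to occur if it is extended in either direction. The
MEMs are the fragments $P[i..i+\ms[i])$ with $\ms[i]>0$ and either $i=0$ or
$\ms[i-1]\le\ms[i]$. They are the usual seeds for aligning sequencing reads
against collections of genomes. Such collections are huge but very repetitive,
so the index should take space close to their compressed size.

The standard yardstick for that size is the \emph{substring complexity}
$\delta=\max_{k\ge1}d_k/k$, where $d_k$ is the number of distinct substrings of
$T$ of length $k$. Write $\lg x=\max(1,\log_2x)$ and
\[
\Delta=\delta\lg\frac{n\lg\sigma}{\delta\lg n}.
\]
Kociumaka, Navarro and Prezza~\cite{KNP23} showed that $O(\Delta)$ words suffice
to represent $T$, and that this is tight in the worst case throughout the range
of $n$, $\sigma$ and $\delta$. This space is called \emph{$\delta$-optimal}.
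Within it, the $occ$ occurrences of a whole pattern can be located in
$O(m+(occ+1)\log^\eps n)$ time~\cite{KNO24}; see also~\cite{Kos26}.

Matching statistics have proved harder. Chang and Lawler~\cite{CL94} compute them
in $O(m)$ time on a suffix tree, which takes $\Theta(n)$ words. Later
solutions~\cite{OGK10,BC14} use $O(n\log\sigma)$ bits, but do not exploit
repetitiveness. Bannai, Gagie and I~\cite{BGI20} combined the run-length
Burrows--Wheeler transform with access to a compressed copy of $T$. This led to
practical indexes~\cite{MONI,Goga24}, whose worst-case time includes the cost
of those accesses and whose space can exceed $\Delta$. Gagie, Gawrychowski and
Nekrich~\cite{GGN13} found a longest common substring of $P$ and $T$, with high
probability, in $O(m\,\mathrm{polylog}\,n)$ time on a Lempel--Ziv index. For this
purpose they introduced \emph{heaviest induced ancestor} queries on two trees,
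which were later improved in~\cite{AHGT22,CDGP23}. Gao~\cite{Gao22} computed
matching statistics in $O(\delta\log\frac n\delta)$ words, in time quadratic
in $m$. In the same space, Navarro~\cite{Nav25} finds all the MEMs, with one
occurrence of each, in $O(m\log m(\log m+\log^\eps n))$ time. To our knowledge
this is the best bound known, and it has remained open whether the linear time
of the suffix tree can be attained in $\delta$-optimal space.

\paragraph{Our Results.}
We show that it can. We use the RAM model with words of $\Theta(\log n)$ bits,
and the alphabet is $[0,\sigma)$ with $\sigma=n^{O(1)}$. Queries are
deterministic and always correct. Randomness is used only in the construction,
whose time we do not optimize.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be a constant. A text $T$ can be indexed in $O(\Delta)$ words so
that the matching statistics of any pattern $P$ of length $m$ are computed in
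$O(m)$ worst-case time. After that, for any $i$ with $\ms[i]>0$, an occurrence
of $P[i..i+\ms[i])$ in $T$ can be obtained in $O(\min(\ms[i],\log^\eps n))$
time.
\end{theorem}

The time is the size of the output. The space is optimal as well, because the
answers to all queries determine $T$, so the lower bound of~\cite{KNP23} applies.

In particular, we find all the MEMs in $O(m)$ time. If there are $\mu$ MEMs and
we want an occurrence of each, the time is $O(m+\mu\log^\eps n)$. A longest
common substring of $P$ and $T$, with its position in both strings, is found in
$O(m)$ time. So is the greedy factorization of $P$ into substrings of $T$ (its
relative Lempel--Ziv parse) with a source for every phrase, since the phrase
lengths add up to at most $m$.

MEMs may overlap heavily, so this last argument does not cover them. A
second structure does.

\begin{theorem}\label{thm:pos}
A text $T$ can be indexed in $O(\delta\lg n)$ words so that the matching
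statistics of any pattern $P$ of length $m$, together with an occurrence in $T$
of every string $P[i..i+\ms[i])$, are computed in $O(m)$ worst-case time.
\end{theorem}

This space is $O(\Delta)$ whenever $\delta\le n^{1-\Omega(1)}$. For larger
$\delta$ we do not obtain all the positions in $O(m)$ time and $O(\Delta)$ words.

Our starting point is the idea behind the optimal top-$k$ document retrieval of
Navarro and Nekrich~\cite{NN13}. They turn a string query into a geometric query
whose height is bounded by the pattern length. The geometric structure may then
spend time proportional to that height, and in return it achieves linear space
and constant time per result. They also keep structures at many scales and let
the query choose among them. For matching statistics the geometric query is a
skyline, and its height is the length of the current match. Match lengths can
add up to $\Theta(m^2)$, so we make one query of height $h$ resolve $\Theta(h)$
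entries of $\ms$, in the amortized sense.

Section~\ref{sec:frame} gives this reduction and states our results on skylines.
Sections~\ref{sec:log} and~\ref{sec:opt} build the linear-space skyline
structure, and Section~\ref{sec:pos} the one behind Theorem~\ref{thm:pos}.
Section~\ref{sec:concl} lists the questions that remain.

\section{Matching Framework}\label{sec:frame}

We write $\lcp(X,Y)$ for the length of the longest common prefix of $X$ and $Y$,
$X^R$ for the reverse of $X$, and $\per(X)$ for its smallest period. We rely on
the following result.

\begin{lemma}[\cite{KNO24}]\label{lem:kno}
It holds that $\lg n+\sum_{p\ge0}d_{2^p}/2^p=O(\Delta)$, and $T$ is generated by
a run-length grammar of size $O(\Delta)$.
\end{lemma}

A run-length grammar can be augmented, within its own asymptotic size, so that
any prefix or suffix of the expansion of any nonterminal is extracted in time
linear in its length~\cite{GKPS05,CEKNP21}. We store this structure. Take any
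fragment of $T$ of length at least 2, and the lowest node of the parse tree that
covers it. The fragment consists of a suffix of one child of this node, some
whole children, and a prefix of another child. Thus $O(1)$ words, which we call
a \emph{bookmark}, let us extract the fragment in time linear in its length.

We also store the trie of the substrings of $T$ of length at most 7, with one
occurrence per node. It has $O(\delta)$ nodes. In all our tries, children are
found in constant time by perfect hashing~\cite{FKS84}.

\subsection{Anchors}

A \emph{scale} is a power of two $g\le n$. Fix one, and let $L=32g$. We select
some positions of $T$ as \emph{anchors}. As in work on synchronizing
sets~\cite{KK19,CKPR21}, we use minimizers~\cite{SWA03,Rob04} in nonperiodic
areas, and endpoints and least rotations in periodic areas.

\paragraph{Nonperiodic areas.}
A \emph{core} is a string $C$ of length $5g$. Its \emph{center} is $C[g..4g)$,
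and its \emph{grams} are the $g+1$ strings $C[o..o+4g)$ for $0\le o\le g$. A core
is \emph{regular} if its center has smallest period larger than $g$. The grams
of a regular core are distinct: every gram covers the center, so two equal grams
would give the center a period of at most $g$.

Let $Q=n^{O(1)}$ be a prime larger than $\sigma$ and $n^4$. Fix a Karp--Rabin
fingerprint~\cite{KR87} modulo $Q$ that has no collisions among the substrings
of $T$ of length $4g$. Let $\psi$ be a random polynomial of degree at most 4
modulo $Q$. The \emph{hash} of a gram is $\psi$ applied to its fingerprint. For a
regular core $C$, let $\pick(C)$ be the offset of its leftmost gram of minimum
hash. It is computed in $O(g)$ time by rolling the fingerprint. For every
regular core $T[t..t+5g)$, the position $t+\pick(T[t..t+5g))$ is an anchor.

\paragraph{Periodic areas.}
A \emph{run} is a fragment $T[s..e)$ of length at least $3g$ and smallest period
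$\pi\le g$ that cannot be extended in either direction with period $\pi$. Its
\emph{root position} is the unique $c\in[s+\pi,s+2\pi)$ such that $T[c..c+\pi)$
is the lexicographically least rotation of $T[s..s+\pi)$. For every run, the
positions $s$, $e$ and $c$ are anchors.

\paragraph{Discarding repeated areas.}
As in block trees~\cite{BT21,KNP23}, we cut $T$ into blocks $[jL,(j+1)L)$. We
mark a block if it intersects the leftmost occurrence of some substring of
length at most $L$. An anchor is \emph{kept} if it lies in a marked block.

\begin{lemma}\label{lem:anchors}
For some choice of $\psi$, the number of kept anchors is $N_g=O(1+d_{4L}/L)$.
\end{lemma}
\begin{proof}
All but at most five blocks $j$ satisfy $j\ge2$ and $(j+3)L\le n$. If such a
block is marked, then $T[(j-1)L..(j+2)L)$ contains a leftmost occurrence. Hence
each of the $L$ fragments $T[t..t+4L)$ with $(j-2)L<t\le(j-1)L$ is itself a
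leftmost occurrence. Different blocks give different values of $t$, so at most
$5+d_{4L}/L$ blocks are marked. The marking does not depend on $\psi$, so it
suffices to show that each block contains $O(1)$ anchors in expectation.

By the periodicity lemma~\cite{FW65}, two distinct runs overlap in fewer than
$2g$ positions. Their starts thus differ by more than $g$, and so do their ends.
A root position is within $2g$ of the start of its run. Runs therefore
contribute $O(1)$ anchors per block.

It remains to show that a position $p$ is picked by some regular core with
probability $O(1/g)$. Assume $g\ge2$ and let $k=g/2$. If $p$ is picked, then the
gram at $p$ and either the $k$ grams before it or the $k$ grams after it are all
distinct, and the gram at $p$ has minimum hash among them. Consider one of these
two sets and suppose that its grams are distinct. Their hashes are then uniform
and 5-wise independent, and we use a standard argument (cf.~\cite{Ind01}).
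Condition on the hash at $p$ being $z$. The number $Y$ of smaller hashes is a sum
of $k$ indicators that are 4-wise independent, and its mean is $\nu=kz/Q$. So
$\mathbb{E}(Y-\nu)^4\le\nu+3\nu^2$, and $\Pr[Y=0]\le\min(1,4/\nu^2)$. The average
of this bound over $z\in[0,Q)$ is $O(1/k)$.
\end{proof}

We fix such a $\psi$ at every scale. By Lemma~\ref{lem:kno},
$\sum_gN_g=O(\Delta)$. Also, $N_g=O(\delta)$ for every $g$.

\subsection{Geometric Interpretation}

A \emph{tree pair} of size $N$ and height $h$ consists of two ordered rooted
trees $\cA$ and $\cB$. The leaves of each tree are identified with the same $N$
\emph{points}. Every internal node other than a root has at least two children.
Every node has an integer \emph{depth}, which is 0 at the root, increases
strictly downwards, and is at most $h$. A node counts as its own ancestor. The
two leaf orders place the points on an $N\times N$ grid, where a node of $\cA$
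and a node of $\cB$ define a rectangle.

A query consists of two points $x$ and $y$. For a point $p$, let $\alpha(p)$ be
the depth of the lowest common ancestor of $x$ and $p$ in $\cA$, and $\beta(p)$
that of $y$ and $p$ in $\cB$. The \emph{skyline} of the query is the set of the
coordinatewise maximal pairs $(\alpha(p),\beta(p))$. A point that attains a
skyline pair is a \emph{witness} of it. A heaviest induced ancestor
query~\cite{GGN13} asks for one pair of maximum sum, whereas we need all the
maximal pairs. We prove the next two results in
Sections~\ref{sec:log}--\ref{sec:pos}, for any word size $\Omega(\log(N+h))$.

\begin{theorem}\label{thm:sky}
A tree pair of size $N$ and height $h$ can be stored in $O(N)$ words so that any
skyline is computed in $O(h)$ time. Each of its pairs comes with a handle of
$O(1)$ words, from which a witness is obtained in $O(\min(h,\lg^\eps N))$ time,
for any constant $\eps>0$.
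\end{theorem}

\begin{theorem}\label{thm:wit}
The skyline and a witness of each of its pairs can be computed in $O(h)$ total
time, using $O(N\sqrt{\lg N})$ words if $h<\lg^4N$, and
$O(N(1+\sqrt{\lg N/\lg h}))$ words otherwise.
\end{theorem}

For each kept anchor $p$ of scale $g$, let
\[
A_p=T[\max(0,p-L)..p)^R\,\$_p,\qquad B_p=T[p..\min(n,p+L))\,\$_p,
\]
where $\$_p$ is a new symbol. The compact tries of the strings $A_p$ and of the
strings $B_p$, with their string depths, form a tree pair of size $N_g$ and
height $L+1$. (Pairing two such tries is classical in compressed
indexing~\cite{KU96}.) We store the tries with only the first symbol of each
edge, two bookmarks per anchor, and the structure of Theorem~\ref{thm:sky}. Over
all scales this takes $O(\Delta)$ words.

An \emph{anchored query} receives strings $X$ and $Y$ of length at most $L$. For
every $0\le o\le|X|$, it returns
\[
E(o)=\max\{\lcp(Y,B_p): p\text{ is a kept anchor and }\lcp(X,A_p)\ge o\},
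\]
where $\max\emptyset=-\infty$. If $p$ attains this maximum, then
$X[0..o)^R\,Y[0..E(o))$ occurs in $T$ at position $p-o$.

\begin{lemma}\label{lem:anchored}
An anchored query takes $O(g)$ time. Each finite $E(o)$ comes with the handle of
a skyline pair whose witnesses attain $E(o)$.
\end{lemma}
\begin{proof}
Descend in the first trie by $X$ as far as possible, comparing only the first
symbol of each edge, and take any leaf $x$ below the node reached. This blind
search gives a leaf that maximizes $\lcp(X,A_x)$~\cite{FG99}. We extract $A_x$
and compute that value, $\ell_0$. Then $\lcp(X,A_p)=\min(\ell_0,\alpha(p))$ for
every $p$. In the same way we find $y$ and $r_0$ with
$\lcp(Y,B_p)=\min(r_0,\beta(p))$ for every $p$. Now $E(o)=-\infty$ for
$o>\ell_0$. For $o\le\ell_0$, $E(o)$ is the minimum of $r_0$ and the largest
$\beta$ over the skyline pairs $(\alpha,\beta)$ with $\alpha\ge o$. One sweep
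over the skyline gives all these values.
\end{proof}

\subsection{Answering Queries}

Long matches that start close to each other share a core. This lets a constant
number of anchored queries serve $g$ consecutive positions of the pattern.

\begin{lemma}\label{lem:batch}
Given a scale $g$ and a position $0\le i<m$, let $J=(i-g,i]\cap[0,m)$. In $O(g)$
time we can compute values $\est[j]\le\ms[j]$ for all $j\in J$, such that
$\est[j]=\ms[j]$ whenever $6g\le\ms[j]\le L$. Each positive $\est[j]$ comes with
a handle and an offset $o$ such that $P[j..j+\est[j])$ occurs at position $p-o$,
for any witness $p$ of that handle.
\end{lemma}
\begin{proof}
If $i+5g>m$, then $\ms[j]<6g$ for all $j\in J$ and we return zeros. Otherwise
let $C=P[i..i+5g)$ and let $Z$ be its center. We compute $\pi=\per(Z)$ in $O(g)$
time~\cite{KMP77}. For each $j$ we will propose lengths of prefixes of $P[j..m)$
that occur in $T$. The value $\est[j]$ is the largest proposal, or 0 if there is
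none, so $\est[j]\le\ms[j]$.

For the analysis, fix $j\in J$ with $6g\le\ms[j]\le L$. Let $U=P[j..j+\ms[j])$,
and let $T[t..t+|U|)$ be its leftmost occurrence. The fragment $U$ covers $C$,
and every anchor in $[t,t+|U|)$ is kept. We must show that $|U|$ is proposed.

To \emph{probe} a position $a$ of $P$, we run the anchored query with
$X=P[\max(0,a-L)..a)^R$ and $Y=P[a..\min(m,a+L))$. For each $j'\in J$ with
$0\le a-j'\le|X|$, we propose $(a-j')+E(a-j')$ if it is finite. If
$j\le a<j+|U|$ and $t+(a-j)$ is an anchor, then the probe proposes $|U|$ for $j$.

If $\pi>g$, we probe $a=i+\pick(C)$. The copy of $C$ in $T[t..t+|U|)$ is a
regular core with the same pick, so $t+(a-j)$ is an anchor.

Suppose now that $\pi\le g$. Extend $Z$ in both directions with period $\pi$, as
far as possible within the window $P[\max(0,i-g)..\min(m,i+L))$. Let $P[s..e)$ be
the result. The window contains $U$. The copy of $Z$ in $T[t..t+|U|)$ extends to
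a run $T[s'..e')$ with smallest period $\pi$. We probe $s$ and $e$. If $j<s$,
then $P[s-1]\ne P[s-1+\pi]$ and both symbols lie in $U$. Thus $s'=t+(s-j)$, and
the probe at $s$ proposes $|U|$. If $j+|U|>e$, then likewise $e'=t+(e-j)$, and
the probe at $e$ proposes $|U|$.

One more query covers the case where $U$ lies inside $P[s..e)$. Compute the
least rotation $R$ of $Z[0..\pi)$ in $O(\pi)$ time~\cite{Boo80}, and a position
$c$ of $P$ at which $R$ occurs inside $Z$. Let $W[k]=R[k\bmod\pi]$ for all
integers $k$, so that $P[k]=W[k-c]$ for $s\le k<e$. Run the anchored query with
$X=W[-L..0)^R$ and $Y=W[0..L)$. For each residue $\lambda$ modulo $\pi$, compute
\[
G(\lambda)=\max\{o+E(o):0\le o\le L,\ -o\equiv\lambda\pmod\pi\}.
\]
For each $j'\in J\cap[s,e)$, propose $\min(e-j',G((j'-c)\bmod\pi))$ if it is
finite. This proposal is valid: $W[-o..E(o))$ occurs in $T$, and if
$-o\equiv j'-c$, then one of this string and $P[j'..e)$ is a prefix of the other.

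If $U$ lies inside $P[s..e)$, its leftmost occurrence lies inside $T[s'..e')$.
Moreover $t<s'+\pi$, since otherwise $U$ would also occur at $t-\pi$. The root
position $c'$ of the run therefore satisfies $0<c'-t<2\pi\le|U|$, so it is a kept
anchor. Let $o=c'-t$. As $T[c'..c'+\pi)=R$, we have $U=W[-o..|U|-o)$, and hence
$o+E(o)\ge|U|$. We also have $U=W[j-c..j-c+|U|)$. Since $R$ is primitive,
$-o\equiv j-c\pmod\pi$. Finally $e-j\ge|U|$, so $|U|$ is proposed.

We made at most three anchored queries. Each proposal inherits the handle and
the offset $o$ of the value $E(o)$ that produced it.
\end{proof}

\paragraph{Choosing the scale.}
We compute $\ms$ from right to left, using $\ms[j-1]\le\ms[j]+1$. The state is a
pair $(i,u)$ such that $\ms[j]$ is known for all $j>i$, and $\ms[i]\le u$. We
start at $(m-1,1)$ and repeat the following step while $i\ge0$.

If $u<8$, we find $\ms[i]$ in constant time in the trie of short substrings, and
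move to $(i-1,\ms[i]+1)$. Otherwise we take the scale $g$ with $8g\le u<16g$,
which exists because $u\le n+1$, and apply Lemma~\ref{lem:batch}. Every $j\in J$
has $\ms[j]\le u+(i-j)<L$. Thus $\est[j]\ge6g$ implies $\ms[j]=\est[j]$, and
$\est[j]<6g$ implies $\ms[j]<6g$. We scan $J$ from right to left and accept the
estimates while they are at least $6g$. If we meet a $j$ with $\est[j]<6g$, we
move to $(j,6g-1)$. If we accept all of $J$, we move to $(j-1,\ms[j]+1)$ for
$j=\min J$.

Consider the potential $u+2i$. It starts below $2m$ and never falls below $-2$.
A step with $u<8$ lowers it by at least 1. A step at scale $g$ that rejects an
estimate lowers $u$ by more than $2g$ and does not increase $i$. A step that
accepts $g$ estimates lowers $i$ by $g$ and raises $u$ by at most $g$. In each
case the cost of the step is at most proportional to the drop in potential. The
only other step accepts all of $J$ with $|J|<g$. It is the last one, and it costs
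$O(g)=O(m)$ because $u\le m+1$. The total time is $O(m)$.

A value $\ms[j]$ accepted at scale $g$ is at least $6g$, and its handle belongs
to a tree pair of height $32g+1$. So an occurrence is found in
$O(\min(\ms[j],\log^\eps n))$ time. The other values have an occurrence stored in
the trie of short substrings. Theorem~\ref{thm:main} therefore follows from
Theorem~\ref{thm:sky}.

\section{An $O(h+\lg N)$ Time Data Structure}\label{sec:log}

This section comes within an additive $O(\lg N)$ of Theorem~\ref{thm:sky}. We
keep each point in $O(\lg N)$ lists, so there is room for only $O(1)$ bits per
list entry on average. This is too little to store the depths of $\cB$ in the
lists. Instead, we compute only the \emph{first} coordinates of the skyline,
$\alpha_1<\dots<\alpha_k$. A second copy of the structure, with the roles of the
trees exchanged, gives the second coordinates, $\beta_1>\dots>\beta_k$. No
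skyline pair dominates another, so the pairs are exactly $(\alpha_i,\beta_i)$.
Belazzougui and Cunial~\cite{BC14} use two passes in a similar way to avoid
string depths in a compressed suffix tree.

We assume that $N$ exceeds a suitable constant. We use the following structures,
each of which takes $O(k)$ bits plus $O(1)$ words on $k$ items and answers in
constant time:
\begin{itemize}
\item select on bit vectors~\cite{Mun96};
\item the position of a range maximum, without access to the values~\cite{FH11};
\item ordered trees with parent, lowest common ancestor, leftmost and rightmost
leaf, and rank and select on leaves and on postorder~\cite{NS14}.
\end{itemize}

We also use the Elias--Fano encoding~\cite{Eli74,GORR09} of a set
$S\subseteq[0,M)$ with $k$ elements. Let $\rho=M/k$ and
$\tau=\lceil\log_2\rho\rceil$, and cut the universe into \emph{buckets} of
$2^\tau$ integers. The encoding stores the $\tau$ low bits of each element and
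the bucket sizes in unary, in $O(k\lg\rho)$ bits plus $O(1)$ words. In constant
time it gives the element of a given rank (\emph{select}) and the number of
elements before a given bucket. The rank of any integer takes $O(\lg\rho)$ time,
by binary search in its bucket.

\begin{lemma}\label{lem:log}
A tree pair can be stored in $O(N)$ words so that any skyline is computed in
$O(h+\lg N)$ time.
\end{lemma}

\subsection{Structure}

We decompose $\cA$ into heavy paths: each internal node continues its path
through a child with the most leaves. There are $N$ paths. For a path $H$, let
$\Lambda_H$ be the list of the $n_H$ points below its top node, in the leaf order
of $\cB$. For $p\in\Lambda_H$, let $\exit_H(p)$ be the depth of the lowest
ancestor of $p$ on $H$. A path $H'$ is a \emph{child} of $H$ if its top node has
its parent on $H$. In that case $\Lambda_{H'}$ is a subsequence of $\Lambda_H$,
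and $\rho_{H'}=n_H/n_{H'}\ge2$. Let $S_{H'}$ be the set of positions of
$\Lambda_H$ that hold the points of $\Lambda_{H'}$.

We store both trees, the list of the root path, and the path that ends at each
point. Each path records its parent path and the depth at which it hangs from
it. The other lists are not stored. Instead, for each $H$ we keep:
\begin{enumerate}
\item A range maximum structure on the values $\exit_H$ along $\Lambda_H$.
\item An array of the children of $H$ by decreasing size, and for each position
of $\Lambda_H$, the index of the child that contains its point (0 for the leaf of
$H$). The index of $H'$ is at most $\rho_{H'}$. The indexes are written in binary
and concatenated, and a bit vector marks where each begins. This gives $\exit_H$
at any position in constant time.
\item The shape of the tree $\cB_H$ formed by the points of $\Lambda_H$ and their
lowest common ancestors in $\cB$.
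\item The Elias--Fano encoding of $S_{H'}$, for each child $H'$.
\end{enumerate}
Each point is in at most $1+\log_2N$ lists, and the ratios $\rho_{H'}$ along its
chain of paths multiply to at most $N$. Hence
\begin{equation}\label{eq:tele}
\sum_Hn_H=O(N\lg N),\qquad\sum_{H'}n_{H'}\lg\rho_{H'}=O(N\lg N).
\end{equation}
The structure thus takes $O(N\lg N)$ bits plus $O(1)$ words per path, which is
$O(N)$ words.

\subsection{Queries}

For an ancestor $v$ of $y$ in $\cB$, let $F(v)$ be the maximum of $\alpha(p)$
over the points $p$ below $v$. This value cannot decrease as $v$ moves up. The
distinct values of $F$ are exactly the first coordinates of the skyline. Indeed,
if $(\alpha,\beta)$ is a skyline pair and $v$ has depth $\beta$, then
$F(v)=\alpha$. Conversely, let $v$ be the lowest ancestor of $y$ with a given
value of $F$, and let $p$ attain it. Then $\beta(p)$ is the depth of $v$, and $p$
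is a witness of a skyline pair.

Let $H_0,\dots,H_t$ be the heavy paths from the root of $\cA$ to $x$, and let
$a_s=\exit_{H_s}(x)$. We find them in $O(h)$ time by walking up from $x$. Our
state is an index $s$ and a nonempty interval $I$ of positions of
$\Lambda_{H_s}$. The invariant is that $I$ holds exactly the points of
$\Lambda_{H_s}$ below some ancestor $v$ of $y$. The node $v$ appears only in the
analysis. Initially $s=0$, $v=y$, and $I$ is the position of $y$. We repeat two
steps.

\emph{Descend.} While $s<t$ and $I$ intersects $S_{H_{s+1}}$, replace $I$ by the
interval of the ranks of the elements of $I\cap S_{H_{s+1}}$, and increase $s$.
The invariant holds with the same $v$.

\emph{Report and climb.} Output $\min(a_s,\max_{p\in I}\exit_{H_s}(p))$, using
items 1 and 2. If $I$ is the whole list, stop. Otherwise, take the lowest common
ancestor in $\cB_{H_s}$ of the first and last leaves of $I$, and replace $I$ by
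the leaf interval of its parent.

The value output is $F(v)$. No point of $I$ continues into $H_{s+1}$, so every
$p\in I$ has $\alpha(p)=\min(a_s,\exit_{H_s}(p))$. This is at least the depth of
the top node of $H_s$, whereas points outside $\Lambda_{H_s}$ have a smaller
$\alpha$. A climb moves $v$ to its lowest ancestor that has more points of
$\Lambda_{H_s}$ below it. The ancestors skipped add only points outside
$\Lambda_{H_s}$, so they have the value of $F$ just output. When we stop, $I$
contains $x$, so $F$ has reached its maximum. We therefore output every value of
$F$, in nondecreasing order, and each value is first output at the lowest $v$
that attains it. We discard the repetitions.

Every climb lowers the depth of $v$, so there are at most $h$ climbs. There are
at most $t\le h$ descents. Everything takes constant time per step, except
testing whether $I$ intersects $S_{H_{s+1}}$ and computing the new interval. We
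call this operation \emph{mapping} $I$.

On entering $H_s$, with $s<t$, we map $I$ with two rank queries. If the
intersection is empty, we select the nearest elements of $S_{H_{s+1}}$ on both
sides of $I$. As $I$ only grows while we stay in $H_s$, each later test just
checks whether $I$ has reached one of them. When it has, we make two more rank
queries. Mapping thus costs $O(h+\sum_{s\ge1}\lg\rho_{H_s})=O(h+\lg N)$ in total.
This proves Lemma~\ref{lem:log}.

\section{An Optimal Time Data Structure}\label{sec:opt}

Lemma~\ref{lem:log} gives time $O(h)$ when $h>\lg N$. For lower trees we map
intervals in constant time. General rank queries cannot be answered that fast in
our space, but we map only the leaf intervals of nodes of $\cB_H$. Each position
lies in at most $h+1$ of those, so we can precompute the answers for all the
intervals that contain many elements. For the others we use weak prefix search,
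which is also how~\cite{NN13} removes the additive term from suffix tree
searches.

\subsection{Mapping Intervals in Constant Time}

We need two known structures.
\begin{itemize}
\item[(W)] \emph{Weak prefix search}~\cite{BBPV10}. For $k$ binary strings of
length $\ell$ that fit in $O(1)$ words each, there is a structure of
$O(k\sqrt\ell\lg\ell)$ bits plus $O(1)$ words that returns in constant time the
range of ranks of the strings with a given prefix. The answer is arbitrary if no
string has that prefix.
\item[(B)] \emph{Succinct string B-trees}~\cite{GORR09}. Given constant-time
access to $k$ sorted integers in $[0,N)$, an index of $O(k\lg\lg N)$ bits finds
the rank of any integer in $O(1+\lg k/\lg\lg N)$ time. It uses a table of $o(N)$
bits that all instances share.
\end{itemize}

\begin{lemma}\label{lem:map}
Let $S\subseteq[0,M)$ have $k$ elements, with $M\le N$ and $\rho=M/k$. Let $\cI$
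be a family of intervals such that every integer lies in at most $1+\lg N$ of
them. Using $O(k\lg\rho)$ bits, $O(1+k/\lg N)$ words, and shared tables of $o(N)$
bits, we can decide in constant time whether a given $[a,b]\in\cI$ intersects
$S$, and if so find the ranks of the first and last elements of $S\cap[a,b]$.
\end{lemma}
\begin{proof}
We store the Elias--Fano encoding of $S$. If $\rho\le\sqrt{\lg N}$, the low bits
of all the elements of a bucket occupy $O(\rho\lg\rho)=o(\lg N)$ bits. A shared
table then answers any rank query in constant time. So assume that
$\rho>\sqrt{\lg N}$, which implies $\lg\lg N=O(\lg\rho)$.

Let $q=\lceil\lg N\rceil^2$. Cut $S$ into \emph{groups} of $q$ consecutive
elements, the last possibly smaller, and store (B) for each group. This takes
$O(k\lg\rho)$ bits and $O(1+k/q)$ words. The last element of each full group is a
\emph{sample}. We store the answer for every interval of $\cI$ that contains a
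sample in a perfect hash table. It has at most
$(1+\lg N)\lfloor k/q\rfloor=O(k/\lg N)$ entries.

If $[a,b]$ is not in the table, then $S\cap[a,b]$ lies within one group. It is
then enough to find the rank of \emph{some} element of $S\cap[a,b]$, or to learn
that there is none. That rank identifies the group, and two searches in (B) give
the answer.

For this last task we follow~\cite{ABR01,GGLP15}. Cut the universe into
\emph{superbuckets} of $2^\ell$ integers, where
$\ell=\tau+\lceil\lg\lg N\rceil=O(\lg\rho)$. There are $O(1+k/\lg N)$ of them.
For each nonempty one, store (W) on the $\ell$-bit offsets of its elements. This
takes $O(k\ell)$ bits plus $O(1)$ words per superbucket. The number of elements
before any superbucket is known, because its boundaries are bucket boundaries.
We produce at most two candidate ranks, one of which is that of an element of
$S\cap[a,b]$ if such an element exists.
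\begin{itemize}
\item If $a$ and $b$ are in different superbuckets, let $c$ be the first integer
of the superbucket of $b$. The candidates are the last element smaller than $c$
and the element after it.
\item If $a=b$, the candidate is given by (W) on the offset of $a$.
\item Otherwise, the offsets of $a$ and $b$ begin with $V0$ and $V1$, for a bit
string $V$ that is found in constant time. The candidates are the last element
of the superbucket with prefix $V0$ and the first with prefix $V1$, both given
by (W).
\end{itemize}
We discard invalid ranks and check the others with select, so arbitrary answers
of (W) do no harm.
\end{proof}

\subsection{The Final Result}

If $h\le\lg N$, we store Lemma~\ref{lem:map} for each set $S_{H'}$. The family
$\cI$ consists of the leaf intervals of the nodes of $\cB_H$, where $H$ is the
parent of $H'$. By~\eqref{eq:tele}, the space is still $O(N)$ words. Every step
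of the query now takes constant time, so skylines take $O(h)$ time for all $h$.

It remains to describe the handles. When a value $\alpha_i$ is first output, we
record the path $H_s$ and the position returned by the range maximum query. As
shown in Section~\ref{sec:log}, the point at that position is a witness of
$(\alpha_i,\beta_i)$. A select on $S_{H_s}$ gives its position in the parent
list. After $s\le h$ selects we reach the root list, which is stored. This takes
$O(h)$ time.

We also record the ancestor of $x$ of depth $\alpha_i$ in $\cA$ and the ancestor
of $y$ of depth $\beta_i$ in $\cB$. For all $i$ together, this takes $O(h)$ time.
The rectangle of these two nodes is nonempty, and every point in it is a witness,
by maximality. The $O(N)$-word range successor structure of~\cite{NN12} returns a
point of a nonempty rectangle in $O(\lg^\eps N)$ time. We use the faster of the
two methods. Theorem~\ref{thm:sky}, and with it Theorem~\ref{thm:main}, is now
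proved.

\section{Reporting Positions in Constant Time}\label{sec:pos}

To obtain a witness in constant time we must jump over many lists at once, which
costs space. However, a taller tree pair gives the query more time, so it can use
a tree of lists with larger arity and fewer levels. The space per point then
decreases with the scale, fast enough to add up to $O(\lg n)$ words.

The next lemma is a form of the ball inheritance technique~\cite{Cha88,CLP11}.

\begin{lemma}\label{lem:ball}
Consider a rooted tree of $O(N)$ nonempty lists, where the root list has $N$
points and the children of each list are disjoint subsequences of it. Suppose
that every point is in at most $D=O(\lg N)$ lists. Then $O(N\sqrt D)$ words
suffice to return the point at any position of any list in constant time.
\end{lemma}
\begin{proof}
The \emph{class} of a list with $k$ points is $\lfloor\sqrt D\log_Nk\rfloor$. A
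list is a \emph{leader} if it is the root or its class differs from that of its
parent. Classes do not increase downwards, so each point is in at most
$\sqrt D+1$ leaders. We store the leaders explicitly. Every other list points to
its nearest leader ancestor, and stores its positions in that leader with the
Elias--Fano encoding. The two lists have the same class, so their sizes differ by
a factor of at most $N^{1/\sqrt D}$. The encodings thus take
$O(ND(1+\lg N/\sqrt D))=O(N\sqrt D\lg N)$ bits, plus $O(N)$ words. A query is one
select and one array access.
\end{proof}

If $h<\lg^4N$, we apply Lemma~\ref{lem:ball} to the lists $\Lambda_H$. Each
handle then yields its witness in constant time, within $O(N\sqrt{\lg N})$ words.
This proves the first case of Theorem~\ref{thm:wit}.

\subsection{Tall Tree Pairs}

Let $h\ge\lg^4N$ and $b=\lceil\sqrt h\rceil$. We build a balanced tree of arity
$b$ over the points in the leaf order of $\cA$. It has $O(N)$ nodes and
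$D=O(1+\lg N/\lg h)$ levels. Each node $z$ covers a range of points, from $f_z$
to $l_z$, and has a list of them in the leaf order of $\cB$. We store these lists
with Lemma~\ref{lem:ball}. We also store lowest common ancestor
structures~\cite{BF00} on $\cA$ and $\cB$, so that $\alpha(p)$ and $\beta(p)$
take constant time for any point $p$.

For $p$ in the list of $z$, let its \emph{key} $\kappa(p)$ be the depth of the
lowest common ancestor of $f_z$ and $p$ in $\cA$. Link each position of the list
to the next position with a strictly larger key. These links form an ordered
forest whose postorder is the list order. With $O(1)$ bits per position we can
thus follow a link in constant time. We store four such forests per node: for the
two directions along the list, and for the keys defined by $f_z$ and by $l_z$.
The total space is $O(N\sqrt D)$ words.

At query time, the points other than $x$ are partitioned among the at most $bD$
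siblings of the nodes on the path to $x$. Let $z$ be such a sibling to the right
of $x$; those to the left are symmetric. Every point $p$ of $z$ satisfies
\[
\alpha(l_z)\le\alpha(p)=\min(\alpha(f_z),\kappa(p)).
\]
We find by binary search the first point of the list of $z$ that does not precede
$y$ in $\cB$. From there on, $\beta$ is nonincreasing along the list. Starting at
that point, we follow links until we visit a key that is at least $\alpha(f_z)$,
or there is no link. For each point not visited in this part of the list, some
earlier visited point is at least as large in both $\alpha$ and $\beta$. All the
visited points but the last have distinct values of $\alpha$ in
$[\alpha(l_z),\alpha(f_z))$. So we visit at most $\alpha(f_z)-\alpha(l_z)+1$
points. The part of the list that precedes $y$ is handled in the same way, in the
opposite direction.

To the right of $x$, $\alpha$ is nonincreasing in the leaf order of $\cA$, and
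the siblings cover disjoint ranges. Hence their differences
$\alpha(f_z)-\alpha(l_z)$ add up to at most $h$. Including the binary searches,
the time is $O(h+bD\lg N)=O(h+\sqrt h\lg^2N)=O(h)$. The visited points, together
with $x$, include a witness of every skyline pair. We keep a point of maximum
$\beta$ for each value of $\alpha$, and remove the dominated ones in one sweep.
This completes the proof of Theorem~\ref{thm:wit}.

\subsection{The Final Result}

We use Theorem~\ref{thm:wit} instead of Theorem~\ref{thm:sky} at every scale.
Anchored queries then return explicit anchors, so the algorithm of
Section~\ref{sec:frame} obtains an occurrence with every value $\ms[j]$, still in
$O(m)$ total time. At scale $g=2^j$ we have $N_g=O(\delta)$, $N_g\le n+1$ and
$h=2^{j+5}+1$. Only $O(\lg\lg n)$ scales fall in the first case of
Theorem~\ref{thm:wit}. The space is therefore
\[
O\Big(\Delta+\delta\sqrt{\lg n}\,\lg\lg n
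+\delta\sum_{j=0}^{\lfloor\lg n\rfloor}\Big(1+\sqrt{\tfrac{\lg n}{j+1}}\Big)\Big)
=O(\delta\lg n)
\]
words, which proves Theorem~\ref{thm:pos}.

\section{Conclusions}\label{sec:concl}

Matching statistics can be computed as fast as on a suffix tree, within the
optimal space in terms of $n$, $\sigma$ and $\delta$. The solution rests on a
skyline structure whose time is linear in the height of two trees, and on
charging that height to the pattern. We close with the questions it leaves open.

\paragraph{Positions.}
When $\delta=n^{1-o(1)}$, we do not know whether an occurrence of every MEM can
be found in $O(m)$ time and $O(\Delta)$ words. For the largest $\delta$, this
space is $O(n\log\sigma)$ bits and the task resembles suffix array access, for
which cell-probe lower bounds are known~\cite{KK26}. Those bounds concern single
queries, and we have not shown that they extend to our amortized setting.

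\paragraph{Packed patterns.}
If only the $\mu$ MEMs are wanted and the pattern is packed into words, the input
and output have size $O(1+m/\log_\sigma n+\mu)$. How close to this can the time
get in $\delta$-optimal space?

\paragraph{Construction.}
We have not tried to build the index quickly or in little space.
Kosolobov~\cite{Kos26} builds an index for exact search in $O(n\log n)$ expected
time and $O(\delta\log\frac n\delta)$ words. It would be useful to do the same
here.

\paragraph{Frequency constraints.}
Navarro~\cite{Nav25} also studies maximal matches that occur at least $k$ times,
and those that are unique or rare. Our anchors cover only leftmost occurrences,
so they do not support these queries directly.

\end{document}
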